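# The spectral density of information-plus-noise matrices with arbitrary signal and noise covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the limiting law of Zhou, Hu, Bai and Silverstein to have a continuous density on $(0,\infty)$. No restriction on aspect ratio, moments or signal-to-noise ratio is needed. More generally, we allow signal and noise covariance to be noncommuting, unbounded and singular. We determine all atoms and the support, and prove optimal $1/3$-Hölder regularity outside an explicit finite set. When the noise covariance is bounded below, we obtain an explicit Hölder constant independent of the signal.

## 1. Introduction

Let $X_n$ be an $n\times N$ matrix with independent standardized entries, where $n/N\to c\in(0,\infty)$. For deterministic $A_n$ and $T_n\ge0$, put
$$B_n=(A_n+N^{-1/2}T_n^{1/2}X_n)(A_n+N^{-1/2}T_n^{1/2}X_n)^*.$$
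Suppose first that $A_nA_n^*$ and $T_n$ commute, and that the empirical law of their paired eigenvalues $(s,t)$ converges to a probability measure $H$. Under a Lindeberg condition, the spectral distribution of $B_n$ converges almost surely to a law $F$ [1, Theorem 1 and Appendix]. The Stieltjes transform $u$ of $\mu=(1-c)\delta_0+cF$ satisfies, for some $g\in\mathbb C^+$,
$$zu=c-1-c\int\frac{dH}{1+sg+tu},\qquad z=-\frac1g+c\int\frac{t\,dH}{1+sg+tu}.\tag{1}$$

### Previous results

* Zhou, Hu, Bai and Silverstein [1], extending [3, 4], prove that $F$ has a continuous density on $(0,\infty)$, analytic where positive. They assume $c\le1$, bounded support, $\int t^{-1}dH<\infty$ and $\int(s/t)\,dH\le1/c$. They express the hope that the last condition can be removed.
* The strongest result I know for this model is due to C. Hu, J. Hu and Bai [2, Section 2.2]. For the deterministic equivalent, they prove local $1/3$-Hölder continuity on $(0,\infty)$, analyticity where the density is positive, and square-root behaviour at right edges assumed to be regular. They need neither commutativity nor $c\le1$, but assume that $A_n$, $T_n$ and $T_n^{-1}$ are uniformly bounded.
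* If $T_nA_n=0$, then $\mu$ is a free convolution with a compound free Poisson law. Its atoms are known [5, 7], and its regularity is studied in [6, 7].

### What is new

In the setting of [1], we find the exact condition.

**Theorem 1.** Let $c>0$, and let $H$ be any limit as above with $H(t>0)>0$. Then
$$F\{0\}=\max\big(H\{(0,0)\},\,1-1/c\big),\qquad F\{x\}=\big(H\{(x,0)\}-H(t>0)\big)_+\quad(x>0).$$
Moreover, the following are equivalent.

1. $H\{(x,0)\}<H(t>0)$ for every $x>0$.
2. On $(0,\infty)$, $F$ has a density in $L^3_{\rm loc}$.
3. On $(0,\infty)$, $F$ has a continuous density.
4. On $(0,\infty)$, $F$ has a locally $1/3$-Hölder density, analytic where positive.

In particular, all four hold whenever $H(t>0)>1/2$.

Theorem 2 below proves the atom formula and the regularity without commutativity, and removes all three boundedness assumptions of [2]. Theorem 3 gives the explicit Hölder constant. Theorem 4 characterizes the support and classifies edges and cusps.

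The main new step is the blow-up analysis of Section 4, which replaces the bound on $T^{-1}$. Bounding a stability factor below by the squared density is an idea of Biane [8], also central to the Dyson equation theory [9]. The two-variable stability analysis appears in [1, 2], and the inverse-function method for the support comes from [3].

## 2. The general theorems

Let $\mathcal M$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Let $P_1+P_2=1$ be projections with $\tau P_1=c$ and $\tau P_2=1$. Let
$$A=P_1AP_2,\qquad T=P_1TP_1\ge0,\qquad T\ne0,$$
be affiliated operators, possibly unbounded. Inverses and scalars are understood in the relevant corner. Throughout, **$\|X\|=\tau(X^*X)^{1/2}$ is the $L^2$ norm**, and $\|X\|_\infty$ is the operator norm.

For $u,\omega\in\mathbb C^+$ define
$$Q=(1+uT-AA^*/\omega)^{-1},\quad K=T^{1/2}QT^{1/2},\quad G=\big(A^*(1+uT)^{-1}A-\omega\big)^{-1}.$$
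We study the system
$$u=\tau G,\qquad \omega=z-\tau K.\tag{2}$$
By Proposition 6, it has a unique solution in $(\mathbb C^+)^2$ for each $z\in\mathbb C^+$, and $u$ is the Stieltjes transform of a probability measure $\mu$ on $[0,\infty)$.

**Matrices.** Take $\mathcal M=M_{n+N}(\mathbb C)$ and $\tau=N^{-1}\operatorname{Tr}$. Then $\mu$ is the deterministic equivalent of [2, 11]. Proposition 7 treats limits of such models.

**The setting of [1].** Here $cH(s>0)\le1$, because $\operatorname{rank}A_n\le N$. Take
$$\mathcal M=L^\infty(H|_{s=0})\oplus\big(L^\infty(H|_{s>0})\otimes M_2\big)\oplus\mathbb C,$$
with traces $c\int dH$, $c\int\operatorname{Tr}\,dH$ and weight $1-cH(s>0)$, omitting null summands. Put
$$P_1=1\oplus e_{11}\oplus0,\qquad A=0\oplus\sqrt s\,e_{12}\oplus0,\qquad T=t\oplus te_{11}\oplus0.$$
By (4) below, (2) is then equivalent to (1), with $g=-1/\omega$.

In general, let $p$ be the support projection of $T$, and set
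$$r=\tau p>0,\qquad W=A^*(P_1-p)A.$$
Thus $r$ is the normalized rank of the noise, and $W$ is the Gram operator of the noiseless rows. Let $\nu$ be the spectral distribution of $W$ in the corner $P_2$, and put
$$E=\{x\in\mathbb R:\nu\{x\}\ge r\}.$$
This set has at most $1/r$ points. If $p=P_1$, then $E\subset\{0\}$.

**Theorem 2.**

(a) $\mu\{x\}=(\nu\{x\}-r)_+$ for every real $x$.

(b) The functions $u,\omega$ extend to locally $1/3$-Hölder functions on $(\mathbb C^+\cup\mathbb R)\setminus E$. On $\mathbb R\setminus E$, the measure $\mu$ has density $\rho=\pi^{-1}\Im u$. This density is analytic where positive, and $\rho^3$ is locally Lipschitz.

(c) If $p$ commutes with $AA^*$ and $0<x\in E$, then $\liminf_{v\downarrow0}v^{1/3}\Im u(x+iv)>0$. Consequently $\mu$ has no $L^3$ density on any neighbourhood of $x$.

In the setting of [1], we have $r=cH(t>0)$, $\nu\{x\}=cH\{(x,0)\}$ for $x>0$, and $\nu\{0\}=1-cH(s>0,t=0)$. So Theorem 2 implies Theorem 1. We do not determine the local behaviour at points with $\nu\{x\}=r$ that are not covered by (c).

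**Theorem 3.** Suppose $T\ge t_0P_1$ with $t_0>0$. Let $f=\rho/c$, the density of $F$ on $(0,\infty)$. For every $A$ and all $0<x<y$,
$$|f(x)-f(y)|^3\le|f(x)^3-f(y)^3|\le\frac{3\big(1+(2+\sqrt c)\sqrt{t_0/x}\big)}{2\pi^3c^2t_0^2x^2}\,(y-x).$$

To describe the support, put
$$L=P_1+uT+\omega P_2+A+A^*,\qquad \Lambda=(1+T)^{1/2}.$$
Call $(u,\omega)\in\mathbb C^2$ *regular* if $\widehat L=\Lambda^{-1}L\Lambda^{-1}$ has a bounded inverse $\widehat M$. For bounded $T$, this just says that $L$ has a bounded inverse.

At a regular pair, let $M=L^{-1}$. For $X,Y\in\{P_1,T,P_2\}$ write
$$M_{XY}=X^{1/2}MY^{1/2},\quad \langle X,Y\rangle=\tfrac12\big(\|M_{XY}\|^2+\|M_{YX}\|^2\big),\quad [X,Y]=\tau(M_{XY}M_{YX}).$$
Schur complements give $Q=M_{P_1P_1}$, $K=M_{TT}$ and $G=-M_{P_2P_2}$. These formulas define (2) at every regular pair. Set
$$a=\langle P_1,P_2\rangle,\qquad b=\langle P_1,T\rangle,\qquad \phi=\langle T,P_2\rangle,\qquad\theta=1-\phi.$$

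**Theorem 4.**

(a) A real $x$ lies outside $\operatorname{supp}\mu$ if and only if (2), with $z=x$, has a real regular solution satisfying $\theta>\|G\|\|K\|$.

(b) Let $x\in\operatorname{supp}\mu\setminus E$ with $\rho(x)=0$, and suppose $(u(x),\omega(x))$ is regular. Then, for some $\gamma>0$, one of the following holds as $y\to x$.

* *Edge:* $\rho$ vanishes on one side of $x$, and $\rho(y)\sim\gamma|y-x|^{1/2}$ on the other.
* *Cusp:* $\rho(y)\sim\gamma|y-x|^{1/3}$ on both sides.

(c) The regularity assumption in (b) holds automatically if $\mathcal M$ is finite-dimensional. This covers every matrix pair and every finitely supported $H$.

## 3. The equation

We use the following standard facts [12]. Arrows between operators denote convergence in measure, and sequence indices are usually suppressed.

* Affiliated operators form a $*$-algebra whose operations are continuous in measure. The left and right supports of an operator have equal trace, and an operator with full support is invertible in this algebra. Also, $\tau(XY)=\tau(YX)$ when both products are integrable.
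* Convergence in $L^2$ implies convergence in measure. If $X_j\to X$, then $\|X\|\le\liminf\|X_j\|$ (Fatou). If also $\|X_j\|$ is bounded, then $\tau X_j\to\tau X$.
* The product of an $L^2$-bounded sequence and a null sequence is null. If $X_jX_j^*\le Y_j\to0$, then $X_j\to0$.

We write $v=\Im z$, $\alpha=\Im u$ and $\beta=\Im\omega$. Constants in $\lesssim$ are independent of $z$ in the region considered.

### Identities

Every pair in $(\mathbb C^+)^2$ is regular. Indeed, for small $\delta>0$, the operator $(e^{i\delta}P_1+e^{-i\delta}P_2)\widehat L$ is the sum of a self-adjoint operator and
$$e^{i\delta}P_1\frac{1+uT}{1+T}+e^{-i\delta}\omega P_2.$$
The latter is bounded, and its imaginary part has a positive lower bound depending only on $(u,\omega)$.

Regular pairs form an open set, on which $\widehat M$ and all $M_{XY}$ are bounded and norm-analytic. We have
$$d\,\tau M_{XX}=-[X,T]\,du-[X,P_2]\,d\omega,\qquad |[X,Y]|\le\langle X,Y\rangle.\tag{3}$$

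Taking traces in $P_1\widehat L\widehat MP_1=P_1$ and $P_2\widehat M\widehat LP_2=P_2$ gives
$$c-\tau Q-u\tau K=1+\omega\tau G.$$
Hence, on $(\mathbb C^+)^2$, system (2) is equivalent to
$$zu=c-1-\tau Q,\qquad\omega=z-\tau K.\tag{4}$$

The resolvent identity gives
$$-\Im M=M(\alpha T+\beta P_2)M^*=M^*(\alpha T+\beta P_2)M.$$
Therefore, on $(\mathbb C^+)^2$, we have $-\Im K\ge\alpha KK^*$ and
$$\Im\tau G=\alpha\phi+\beta\|G\|^2,\quad -\Im\tau K=\alpha\|K\|^2+\beta\phi,\quad -\Im\tau Q=\alpha b+\beta a.\tag{5}$$
By Cauchy–Schwarz,
$$|\tau G|\le\|G\|\le1/\beta,\qquad |\tau K|\le\sqrt r\,\|K\|\le r/\alpha.\tag{6}$$
At a solution of (2), identities (5) become
$$\alpha\theta=\beta\|G\|^2,\qquad\beta\theta=v+\alpha\|K\|^2,\qquad\Im(zu)=\alpha b+\beta a.\tag{7}$$
For $v>0$ they imply
$$\beta\ge v,\qquad\|G\|\|K\|<\theta\le1.\tag{8}$$
The inequalities (8) persist if the first equation of (2) is replaced by $u=\tau G+i\varepsilon$ with $\varepsilon\ge0$. We call this the *perturbed system*.

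Finally, put
$$C=T^{-1/2}pA,\quad R=T(1+uT)^{-1},\quad V=M_{TP_2},\quad V'=M_{P_2T},$$
where negative powers of $T$ are taken in the corner $p$. Eliminating the corner $P_1-p$ from $L$ gives
$$\begin{pmatrix}K&V\\V'&-G\end{pmatrix}=\begin{pmatrix}u+T^{-1}&C\\C^*&\omega-W\end{pmatrix}^{-1}.\tag{9}$$
In particular,
$$\begin{gathered}G^{-1}=W-\omega+C^*RC,\qquad K^{-1}=u+T^{-1}+C(W-\omega)^{-1}C^*,\\ V=RCG,\qquad V'=GC^*R,\qquad K=R-RCGC^*R.\end{gathered}\tag{10}$$

### Existence and uniqueness

**Lemma 5.** Consider solutions of the perturbed system with $z,u,\omega\in\mathbb C^+$, $\varepsilon\to0$ and $\|G\|\to0$. Then $\omega\to\infty$, $z/\omega\to1$ and $\omega G\to-P_2$.

*Proof.* We have $u\to0$, so $R\to T$. By (10), $\omega G\to-P_2$ and $K\to T$. Thus $\omega\to\infty$, and Fatou gives $\liminf|\omega|\|G\|\ge1$. By (8), $K/\omega$ is bounded in $L^2$. It tends to zero in measure, so $z/\omega-1=\tau K/\omega\to0$. ∎

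In particular, solutions of (2) with $z$ in a bounded subset of $\mathbb C^+$ satisfy
$$\|G\|\gtrsim1,\qquad\|K\|+|\omega|\lesssim1,\qquad\beta\lesssim\alpha.\tag{11}$$

**Proposition 6.** For each $z\in\mathbb C^+$, system (2) has exactly one solution in $(\mathbb C^+)^2$. Its Jacobian is nonzero there, so the solution is analytic in $z$. The function $u$ is the Stieltjes transform of a probability measure on $[0,\infty)$.

*Proof.* For $\varepsilon>0$, (5) and (6) show that $(u,\omega)\mapsto(\tau G+i\varepsilon,z-\tau K)$ preserves the compact convex set
$$\{\alpha\ge\varepsilon,\ |u|\le\varepsilon+1/v\}\times\{\beta\ge v,\ |\omega-z|\le r/\varepsilon\}.$$
Brouwer's theorem gives a fixed point. As $\varepsilon\downarrow0$, Lemma 5 bounds $\|G\|$ below, and $\alpha\ge v\|G\|^2$. By (6), the fixed points stay in a compact subset of $(\mathbb C^+)^2$. Any limit point solves (2).

Mark a second solution by tildes. Average the two forms of the resolvent identity for $M-\tilde M$ and apply Cauchy–Schwarz. Since $1-(\phi\tilde\phi)^{1/2}\ge(\theta\tilde\theta)^{1/2}$, we get
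$$(\theta\tilde\theta)^{1/2}|u-\tilde u|\le\|G\|\|\tilde G\||\omega-\tilde\omega|,\qquad(\theta\tilde\theta)^{1/2}|\omega-\tilde\omega|\le\|K\|\|\tilde K\||u-\tilde u|.$$
By (8), the solutions coincide.

The Jacobian is $(1-[T,P_2])^2-[P_2,P_2][T,T]$, which is nonzero by (3) and (8).

For $z=iv$ with $v\to\infty$, we have $\|G\|\le1/v$. By Lemma 5, $\omega G$ is $L^2$-bounded and $zu\to-1$. Thus $u$ is the Stieltjes transform of a probability measure. It is supported on $[0,\infty)$ because $\Im(zu)\ge0$. ∎

### Noncommuting random matrices

Let a superscript $(k)$ mean that singular values are capped at $k$.

**Proposition 7.** Let the entries of $X_n$ come from an i.i.d. standardized array with a finite moment of some order greater than four. Suppose that, for every integer $k\ge1$, the joint $*$-moments of $(A_n^{(k)},T_n^{(k)})$ under $N^{-1}\operatorname{Tr}$ converge to those of $(A^{(k)},T^{(k)})$. Then the spectral distribution of $B_n$ converges almost surely to the law $F$ given by $\mu=(1-c)\delta_0+cF$.

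*Proof.* We use [11, Theorem 1]. For such entries, uniformly bounded $A_n,T_n$, and $\liminf n^{-1}\operatorname{Tr}T_n>0$, it states that
$$n^{-1}\operatorname{Tr}\big((B_n-z)^{-1}+Q_n/z\big)\to0\quad\text{almost surely},$$
where $Q_n$ is evaluated at the solution of the matrix system (2).

By (6) and Montel's theorem, pointwise convergence of the maps $(u,\omega)\mapsto(\tau G,\tau K)$ is locally uniform. It therefore implies convergence of the solutions, since these are unique and nondegenerate.

For fixed $k$, the maps converge as $n\to\infty$: write $L^{-1}=(L^*L)^{-1}L^*$ and approximate the inverse uniformly by polynomials. They also converge as $k\to\infty$, because $G$ and $K$ converge in measure by the resolvent identity and are $L^2$-bounded.

Finally, by the rank inequality [13, Theorem A.44], truncation changes the empirical distribution function asymptotically by at most $c^{-1}\tau\big(1_{[k,\infty)}(|A|)+1_{[k,\infty)}(T)\big)$. This tends to zero. ∎

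## 4. Blow-up analysis

Fix $x\in\mathbb R$. Put
$$q=1_{\{x\}}(W)\le P_2,\qquad \kappa=\tau q=\nu\{x\},\qquad C_q=Cq,\qquad\zeta=\omega-x.$$
Let $C_q=U|C_q|$ be the polar decomposition. If $\Xi\in L^2$ lies in the corner $U^*U$, expanding the squares gives
$$\tau(U\Xi U^*)=\tau\Xi,\qquad\|p-U\Xi U^*\|^2-\|q-\Xi\|^2=r-\kappa.\tag{12}$$

**Lemma 8.** Suppose that along a sequence $z\to x$ in $\mathbb C^+$ we have $u\to\infty$ and $\|G\|\lesssim|u|$. Then $\kappa\ge r$ and $(z-x)u\to r-\kappa$.

*Proof.* By (6) and (8), $\|uK\|\le1$. Hence $\zeta\to0$. Also $uR\to p$ and $R\to0$.

The operators $G/u$ are $L^2$-bounded and have trace one. By (10), both $(W-x)G/u$ and $G(W-x)/u$ tend to zero. Therefore
$$(G-qGq)/u\to0.$$
Let $Y=C_q^*C_q$. Compressing $G^{-1}G=P_2$ by $q$ now gives
$$(Y-u\zeta)\,qGq/u\to q.$$
If $u\zeta\to\infty$ along a subsequence, division by $u\zeta$ shows that $G/u\to0$. This contradicts $\tau(G/u)=1$. So $u\zeta$ is bounded, and it suffices to treat subsequences on which $u\zeta\to\eta\in\mathbb C$.

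On such a subsequence, $(Y-\eta)qGq/u\to q$. Thus $Y-\eta$ has full left support in the corner $q$, and
$$G/u\to\Gamma:=(Y-\eta)^{-1},\qquad\Gamma\in L^2,\qquad\tau\Gamma=1.$$
By (10),
$$V\to C_q\Gamma,\qquad V'\to\Gamma C_q^*,\qquad uK\to p-C_q\Gamma C_q^*.$$
Since $Y\Gamma=q+\eta\Gamma$, we have
$$\|C_q\Gamma\|^2=\|\Gamma C_q^*\|^2=1+\eta\|\Gamma\|^2.$$
Fatou therefore gives $\limsup\theta\le|\eta|\|\Gamma\|^2$.

Next, (12) with $\Xi=Y\Gamma$ gives
$$\|p-C_q\Gamma C_q^*\|^2=r-\kappa+|\eta|^2\|\Gamma\|^2,\qquad\tau(p-C_q\Gamma C_q^*)=r-\kappa-\eta.$$
Applying Fatou to $\|G/u\|^2\|uK\|^2\le\theta^2$, we obtain
$$\|\Gamma\|^2\big(r-\kappa+|\eta|^2\|\Gamma\|^2\big)\le|\eta|^2\|\Gamma\|^4.$$
Since $\Gamma\ne0$, this forces $\kappa\ge r$. Finally, $(z-x)u=u\zeta+\tau(uK)\to r-\kappa$. ∎

**Lemma 9.** Let $I\subset\mathbb R\setminus E$ be a compact interval. On $\Omega=I+i(0,1]$,
$$\|G\|\asymp\|K\|\asymp\theta\asymp1,\quad\alpha\asymp\beta,\quad|u|+a+b\lesssim1,\quad\|T^{1/2}\Im Q\|\gtrsim\alpha.$$

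*Proof.* We first show that $K$ cannot tend to zero in measure along a sequence in $\Omega$. Suppose it does. Since $K$ is norm-continuous and nonzero on $\mathbb C^+$, we may assume $z\to x\in I$. By (11), $\tau K\to0$, so $\omega\to x$.

Let $p'=p-UU^*$. Then $\tau p'\ge r-\kappa>0$ and $qC^*p'=0$. The operators $(W-\omega)^{-1}(P_2-q)$ converge in measure. Thus $KK^{-1}p'=p'$ and (10) give
$$uKp'\to p'.$$
It follows that $u\to\infty$ and $\liminf|u|\|K\|>0$. By (8), $\|G\|\lesssim|u|$. Lemma 8 now gives $x\in E$, a contradiction.

In particular, $\|K\|\gtrsim1$. Together with (6), (7), (8) and (11), this proves the bounds on $\|G\|,\|K\|,\theta,u$ and $\alpha/\beta$. Since $v\le\beta$, we have $\Im(zu)\lesssim\alpha$, so (7) bounds $a$ and $b$.

If the last assertion failed, then $T^{1/2}\Im Q/\alpha\to0$ along a sequence. Hence $\Im K/\alpha\to0$. Since $KK^*\le-\Im K/\alpha$, this would give $K\to0$, which we have excluded. ∎

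## 5. Regularity: proof of Theorem 2(b)

Differentiating (4) with the help of (3) gives
$$\omega'=\frac{1+[T,T]u'}{1-[T,P_2]},\qquad\Delta u'=\frac{[P_1,P_2]}{1-[T,P_2]}-u,\tag{13}$$
where
$$\Delta=z-[P_1,T]-\frac{[P_1,P_2][T,T]}{1-[T,P_2]}.$$
We have $|1-[T,P_2]|\ge\theta$ and
$$b-\Re[P_1,T]=\tfrac12\|M_{TP_1}-(M_{P_1T})^*\|^2=2\|T^{1/2}\Im Q\|^2.$$
By (7),
$$a\|K\|^2/\theta\le a\beta/\alpha=\Re z-b+v\Re u/\alpha.$$
Combining these facts,
$$\Re\Delta\ge2\|T^{1/2}\Im Q\|^2-v|u|/\alpha.\tag{14}$$
Every Stieltjes transform satisfies $|u'|\le\alpha/v$. Multiplying (14) by $|u'|$ and using (13), we get
$$2\|T^{1/2}\Im Q\|^2|u'|\le a/\theta+2|u|.$$

By Lemma 9, $\alpha^2|u'|\lesssim1$ on $\Omega$. Consequently
$$|u'|\lesssim\min(\alpha^{-2},\alpha/v)\le v^{-2/3},$$
and (13) gives the same bound for $\omega'$. Integration along vertical and horizontal segments gives $1/3$-Hölder extensions to $\overline\Omega$. Stieltjes inversion gives $\rho=\alpha/\pi$. The bound on $\alpha^2|u'|$ shows that $\rho^3$ is Lipschitz on $I$.

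If $\rho(x)>0$, then $(u(x),\omega(x))\in(\mathbb C^+)^2$ by Lemma 9. System (4) is analytic near this point, with Jacobian $(1-[T,P_2])\Delta$. This is nonzero by (14) and Lemma 9. The implicit function theorem continues $u$ analytically across $x$, so $\rho$ is analytic there. ∎

## 6. Singular points

In this section $z=x+iv$ with $0<v\le1$, and we keep the notation of Section 4.

### Proof of Theorem 2(a)

Recall that $ivu\to-\mu\{x\}$ as $v\downarrow0$. If $\mu\{x\}>0$, then $u\to\infty$ and $\|G\|^2\le\alpha/v\lesssim|u|^2$. Lemma 8 gives $\mu\{x\}=\kappa-r$.

It remains to show that $\kappa>r$ forces an atom. Put
$$J=-K/\zeta,\qquad\Sigma=|C_q^*|,\qquad e=v/|\zeta|\le1.$$
Then $\tau J=1-iv/\zeta$. The block equations in (9) give
$$qV'=C_q^*J,\qquad Vq=JC_q,\qquad-\zeta qGq=q-C_q^*JC_q.$$
By (12) with $\Xi=C_q^*JC_q$,
$$|\zeta|^2\|G\|^2\ge\kappa-r+\|p-\Sigma J\Sigma\|^2.\tag{15}$$
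Also,
$$\phi\ge\tfrac12\big(\|\Sigma J\|^2+\|J\Sigma\|^2\big)\ge|\tau(J^*\Sigma J\Sigma)|.$$
Cauchy–Schwarz therefore gives
$$\|J\|\,\|p-\Sigma J\Sigma\|\ge|\tau J|-\phi\ge\theta-e.$$
Multiply (15) by $\|J\|^2$ and use (8):
$$\theta^2\ge(\kappa-r)\|J\|^2+(\theta-e)_+^2.$$
Since $\|J\|^2\ge(1-e)^2/r$ and $\theta\le1$, it follows that $(\kappa-r)(1-e)^2\le2re$. Hence $e\gtrsim1$. By (7) and (15),
$$v\alpha\ge v^2\|G\|^2\ge(\kappa-r)e^2\gtrsim1.$$
Thus $\mu\{x\}>0$. ∎

### Proof of Theorem 2(c)

By (a), we may assume $\kappa=r$. Commutation gives $pAW=0$. Since $x>0$, it follows that $pAq=0$, and then (10) gives $Gq=qG=-q/\zeta$.

We have $M_{P_1P_2}=(1+uT)^{-1}AG$ and $M_{P_2P_1}=GA^*(1+uT)^{-1}$. Since $\|Aq\|^2=xr$, we obtain
$$\|G\|^2\ge r/|\zeta|^2,\qquad a\ge xr/|\zeta|^2.$$
As $\tau K=iv-\zeta$, (6) and (7) imply
$$\frac{r\beta}{|\zeta|^2}\le\alpha\le\frac{r(\beta-v)}{|\zeta-iv|^2}.\tag{16}$$
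Comparing the outer terms gives $(\Re\zeta)^2\le\beta(\beta-v)$. Hence
$$\alpha\ge r/(2\beta).\tag{17}$$

Next, $b\gtrsim\beta^2$. To see this, write
$$T^{1/2}=(\beta^{-1}T^{1/2}Q)\big(\beta+\beta uT-(\beta/\omega)AA^*\big).$$
The scalars $\beta$, $\beta u$ and $\beta/\omega$ are bounded, by (6) and (11). If $b/\beta^2\to0$ along a sequence, the right side would tend to zero in measure, contradicting $T\ne0$.

Suppose $\beta\ge2v$. By (6), (7) and (16),
$$\alpha b=x\alpha+v\Re u-\beta a\le xr\,\Im\Big(\frac1\zeta-\frac1{\zeta-iv}\Big)+\frac v\beta\lesssim\frac v{\beta^2}.$$
On the other hand, $\alpha b\gtrsim\beta$ by (17). Thus $\beta\lesssim v^{1/3}$, which also holds trivially when $\beta<2v$. Now (17) gives $\alpha\gtrsim v^{-1/3}$.

If $\mu$ had an $L^3$ density $\rho$ near $x$, Hölder's inequality would give, for all small $\delta>0$,
$$v^{1/3}\alpha\lesssim\|\rho\|_{L^3(x-\delta,x+\delta)}+v^{4/3}\delta^{-2},$$
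with an absolute constant. Letting $v\downarrow0$ and then $\delta\downarrow0$ gives a contradiction. ∎

## 7. The explicit bound: proof of Theorem 3

Here $E\subset\{0\}$. Fix $x>0$ with $\rho(x)>0$, and evaluate everything at $z=x$. Put $h=\alpha/\beta$.

Since $-\Im Q\ge0$ and $T\ge t_0P_1$, (4) gives
$$\beta=-\Im\tau K\ge-t_0\Im\tau Q=t_0x\alpha.$$
Thus $h\le1/(t_0x)$. By (7),
$$\|G\|^2=h\theta,\qquad\|K\|^2=\theta/h,\qquad x-b=a/h.$$
In particular, $|u|\le\sqrt h$ and $|\omega|\le x+\sqrt{c/h}$.

Write $Q^*=\frac12(Q^*Q^{-1}Q+QQ^{-1}Q^*)$, insert $Q^{-1}=1+uT-AA^*/\omega$, multiply by $T^{1/2}$ on both sides, and take traces. Using $A^*Q=-\omega M_{P_2P_1}$ and $QA=-\omega M_{P_1P_2}$, we get
$$x-\bar\omega=\overline{\tau K}=b+u\|K\|^2-\bar\omega\phi.$$
This rearranges to the exact identity $a/\theta=u+h\bar\omega$. Hence
$$a/\theta+|u|\le xh+(2+\sqrt c)\sqrt h\le t_0^{-1}\big(1+(2+\sqrt c)\sqrt{t_0/x}\big).$$
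By (13) and (14) with $v=0$, the left side is at least $2\|T^{1/2}\Im Q\|^2|u'|$. Moreover,
$$\|T^{1/2}\Im Q\|^2\ge t_0(\Im\tau Q)^2/c=t_0x^2\alpha^2/c.$$
Since $f=\alpha/(\pi c)$, we conclude that
$$|(f^3)'(x)|\le\frac{3\big(1+(2+\sqrt c)\sqrt{t_0/x}\big)}{2\pi^3c^2t_0^2x^2}.$$
The right side decreases in $x$. The function $f^3$ is locally Lipschitz, and its derivative vanishes almost everywhere on its zero set. Integration proves the theorem. ∎

## 8. Support, edges and cusps: proof of Theorem 4

At a real regular solution $(u_0,\omega_0)$, the operator $M$ is self-adjoint, so $[X,Y]=\langle X,Y\rangle$. Also $G\ne0$. Otherwise $u_0=0$, and $P_1LMP_2=0$ would give $P_1MP_2=0$. Then $MP_2=0$, which is impossible.

By (3), we can therefore solve $u=\tau G$ locally for an analytic function $\omega=w(u)$, real for real $u$. Put $Z(u)=w(u)+\tau K$, so that (2) becomes $Z(u)=z$. For real $u$ near $u_0$,
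$$w'(u)=\frac{\theta}{\|G\|^2},\qquad Z'(u)=\frac{\theta^2-\|G\|^2\|K\|^2}{\|G\|^2}.\tag{18}$$

**(a)** Suppose $\theta>\|G\|\|K\|$. Both derivatives in (18) are positive. Inverting $Z$ gives a solution analytic near $x$, real on the real axis, and lying in $(\mathbb C^+)^2$ when $v>0$. By uniqueness it is the solution of Proposition 6. Hence $x\notin\operatorname{supp}\mu$.

Conversely, suppose $x\notin\operatorname{supp}\mu$. Near $x$ we have $\beta\lesssim\alpha\lesssim v$ by (11). Thus $u$ and $\omega$ extend analytically, with real boundary values. Furthermore, $-\Im\widehat M\ge0$, and $\tau\widehat M=\tau Q+\tau K-\tau G$ gives
$$-\Im\tau\widehat M=\Im(zu)+\beta-v+\alpha\lesssim v.$$
For $\xi\in\mathcal M$, the function $\psi(z)=-\tau(\xi^*\widehat M\xi)$ is therefore a Nevanlinna function with $\Im\psi\lesssim\|\xi\|_\infty^2v$ near $x$. Its representing measure vanishes on an interval about $x$ that does not depend on $\xi$. The Nevanlinna representation gives
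$$|\psi(x+iv)|\lesssim|\psi(x+i)|\lesssim\|\xi\|^2\qquad(0<v\le1),$$
uniformly in $\xi$. By polarization, $\|\widehat M(x+iv)\|_\infty$ is bounded. So the boundary pair is regular and solves (2). Finally, (7) and (11) give
$$\theta^2-\|G\|^2\|K\|^2=\|G\|^2v/\alpha\gtrsim1,$$
and the strict inequality survives as $v\downarrow0$.

**(b)** By Lemma 9, the boundary pair $(u_0,\omega_0)$ is real and $\theta>0$. By (8) and part (a), $\theta=\|G\|\|K\|$. Thus $Z-x$ vanishes at $u_0$ to some order $k\ge2$, which is finite because $Z(u(z))=z$. Theorem 2(b) gives
$$|z-x|\asymp|u(z)-u_0|^k\lesssim|z-x|^{k/3},$$
so $k\le3$.

If $k=2$, the two nearby roots of $Z(u)=y$ are real for $y$ on one side of $x$. On the other side they are conjugate, with imaginary parts asymptotic to $\pm|2(y-x)/Z''(u_0)|^{1/2}$. This is the edge case.

Let $k=3$. If $Z'''(u_0)>0$, then $Z'>0$ on a real punctured neighbourhood of $u_0$. By (18) and part (a), $x$ would be isolated in the support, hence an atom. This is impossible because $x\notin E$.

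Thus $(u-u_0)^3\sim-\lambda(z-x)$ with $\lambda>0$. On the vertical line above $x$, only one of the three branches lies in $\mathbb C^+$. By continuity,
$$\arg(u-u_0)=\tfrac13\big(\pi+\arg(z-x)\big)+o(1).$$
Hence $\Im u(y)\sim\frac{\sqrt3}{2}|\lambda(y-x)|^{1/3}$ on both sides of $x$.

**(c)** Lemma 9 bounds $\|G\|$, $u$, $a$ and $b$ near $x$. In finite dimension, the identity
$$Q=P_1-uT^{1/2}M_{TP_1}-AM_{P_2P_1}$$
then bounds the remaining block of $M$. So $L$ is invertible at the boundary. ∎

**The exponent $1/3$ is optimal.** Cusps already occur when $A=0$; see [10]. For an explicit example, take $c=1/2$ and $H=\frac23\delta_{(0,1/2)}+\frac13\delta_{(0,2)}$. Then $\omega=-1/u$ and
$$z-1=-\frac{2(1+u)^3}{u(2+u)(1+2u)}.$$
Thus $u(1)=-1$ and $k=3$, so the density has a cusp at $x=1$.
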